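# Exponential growth of torsion in the homotopy groups of finite complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every rationally hyperbolic, simply connected finite complex is $p$-hyperbolic at every prime $p$. A finite suspension $\Sigma X$ is $p$-hyperbolic exactly when $\widetilde H_*(X;\mathbb F_p)$ has dimension at least two, and in that case we find the exact exponential growth rate of its $p$-torsion. If also $p$ is odd and $H_*(X;\mathbb Z)$ has no $p$-torsion, the $\mathbb Z/p^r$-summands alone attain this rate, for every $r$.

## 1 Introduction

The rational homotopy groups of a simply connected finite complex $Y$ behave in one of two ways [FHT, Chapter 33]. If their total dimension is finite, $Y$ is *rationally elliptic*. Otherwise $Y$ is *rationally hyperbolic*, and there is $A>1$ with $\sum_{i\le m}\dim\pi_i(Y)\otimes\mathbb Q\ge A^m$ for all large $m$. Huang and Wu [HW] proposed a counterpart for torsion.

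**Definition 1.1.** Write $\bigoplus_{i\le m}\pi_i(Y)_{(p)}$ as a sum of cyclic $\mathbb Z_{(p)}$-modules. Let $R_m$ be the number of summands, $T_m$ the number of finite summands, and $t_m^{(r)}$ the number isomorphic to $\mathbb Z/p^r$. The space $Y$ is *$p$-hyperbolic* if $\liminf_m \ln(T_m)/m>0$, and *$\mathbb Z/p^r$-hyperbolic* if $\liminf_m\ln(t^{(r)}_m)/m>0$.

Boyde [Boy1] proved that a wedge of two simply connected spheres is $\mathbb Z/p^r$-hyperbolic for all $p$ and $r$. He also proved that a finite suspension $\Sigma X$ is $p$-hyperbolic, for odd $p$, if some map $S^{q_1+1}\vee S^{q_2+1}\to\Sigma X$ is surjective on $\widetilde K^*(-)\otimes\mathbb Z/p$. Boyde and Huang [BH] made this quantitative.

Huang and Theriault [HT, Conjecture 1.6] conjecture that every rationally hyperbolic finite complex is $\mathbb Z/p^r$-hyperbolic for all $p$ and $r$. The known hyperbolicity criteria need additional structure, such as a map from a Moore space [Boy2] or an inert attaching map [HT, Hu, BCHST], and often exclude some primes. Our first theorem needs only finiteness.

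**Theorem 1.2.** Let $Y$ be a simply connected finite $CW$-complex and $p$ any prime. For each $\varepsilon>0$ there is an integer $C$ such that, for all $m$,
$$R_m\le Ce^{\varepsilon m}(1+T_{Cm}).$$

**Corollary 1.3.** Such a complex $Y$ is $p$-hyperbolic if and only if $\liminf_m\ln(R_m)/m>0$. In particular, if $Y$ is rationally hyperbolic, then it is $p$-hyperbolic for every prime $p$.

Boyde's $K$-theoretic hypothesis forces $\Sigma X$ to be rationally hyperbolic, so his criterion is a special case.

Iriye [Ir] and Burklund–Senger [BS] showed that $R_m$ has the same upper exponential growth rate as $H_*(\Omega Y;\mathbb F_p)$. Their results count free and finite summands together, so they produce no torsion when the rational homotopy already grows at that rate. For suspensions, we show that the finite summands always attain the full rate.

**Theorem 1.4.** Let $X$ be a connected finite $CW$-complex and $p$ any prime. Then $\Sigma X$ is $p$-hyperbolic if and only if $\dim\widetilde H_*(X;\mathbb F_p)\ge2$. In that case
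$$\lim_m\frac{\ln T_m}{m}=\ln\varphi,$$
where $\varphi>1$ is determined by $\sum_i\dim\widetilde H_i(X;\mathbb F_p)\,\varphi^{-i}=1$.

For comparison, the lower bound in [BH] is $\frac{\operatorname{conn}X+1}{\dim X+1}\ln\varphi'$. Here $p$ is odd, and $\varphi'\le\varphi$ is the corresponding constant for a wedge of spheres detected in $K$-theory.

Boyde asked whether his criterion gives $\mathbb Z/p^r$-hyperbolicity for all $r$. We answer this when the homology is $p$-torsion-free.

**Theorem 1.5.** Let $p$ be odd. Let $X$ be a connected finite $CW$-complex with $\dim\widetilde H_*(X;\mathbb F_p)\ge2$ and no $p$-torsion in $H_*(X;\mathbb Z)$. Then $\Sigma X$ is $\mathbb Z/p^r$-hyperbolic for every $r\ge1$, and
$$\lim_m\frac{\ln t_m^{(r)}}m=\ln\varphi.$$

We do not prove the full Huang–Theriault conjecture, which would imply the hyperbolic half of Moore's conjecture. In particular, we leave open Boyde's question for spaces with $p$-torsion in homology, and Theorem 1.5 at $p=2$. We also do not determine the growth rate of $T_m$ for general $Y$.

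Theorem 1.2 is a quantitative development of an idea of McGibbon and Neisendorfer [MN], who used Miller's theorem [Mi2] to find torsion in infinitely many degrees. The obstructions to extending a homotopy class over a suspended complex projective space are torsion. We show that a class which extends through a linear range has high Adams filtration mod $p$, and that only a small proportion of classes can have high filtration.

For Theorems 1.4 and 1.5 we find one finite spectrum $W$ whose smash powers contribute to $\pi_*(\Sigma X)$ with nearly the greatest possible multiplicity. We then locate torsion a bounded distance above the bottom cell of $W^{\wedge l}$. The use of Lie idempotents follows [SW, HW, BW], and the use of $K$-theory to detect torsion follows [Se, Boy1].

Section 2 contains examples. Section 3 prepares for Section 4, which proves Theorem 1.2. Sections 5 and 6 are independent of these and prove Theorems 1.4 and 1.5. Unless stated otherwise, (co)homology has coefficients in $\mathbb F_p$.

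## 2 Applications

**Example 2.1.** A rationally elliptic finite complex has non-negative Euler characteristic, and its rational cohomology satisfies Poincaré duality [FHT]. By Corollary 1.3, a simply connected finite complex which fails either condition is $p$-hyperbolic at every prime.

**Example 2.2.** The following spaces, to which Boyde applied his criterion, have torsion-free homology:

- $\Sigma\mathbb CP^n$ for $n\ge2$;
- $\Sigma\mathrm{Gr}_{k,n}$ for $n\ge3$ and $0<k<n$;
- the suspended Milnor hypersurfaces $\Sigma H_{m,n}$ for $m\ge2$ and $n\ge3$;
- $\Sigma U(n)$ for $n\ge3$.

Each is therefore $2$-hyperbolic, and $\mathbb Z/p^r$-hyperbolic for all odd $p$ and all $r$. For $\Sigma\mathbb CP^n$ the rate is $\ln\varphi$, where $\varphi^{-2}+\varphi^{-4}+\dots+\varphi^{-2n}=1$.

## 3 Preliminary results

In Sections 3 and 4, $Y$ is a simply connected finite complex of dimension at most $d$, with $d\geq 2$. We put $G=\Omega Y$ and write $\mathcal A$ for the Steenrod algebra. Give $B=B\mathbb Z/p$ its usual cell structure, with one cell in each dimension, and let $B_N$ be its $N$-skeleton. Thus $B_2=S^1\cup_pe^2$.

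### 3.1 The unstable Adams spectral sequence

Let $\mathcal V$ be the category of positively graded unstable $\mathcal A$-modules in which $Sq^iz=0$ for $i\ge|z|$ if $p=2$, and $P^iz=0$ for $2i\ge|z|$ if $p$ is odd. For a connected unstable algebra $K$ and $M\in\mathcal V$, write $\mathrm{Ext}^s_{\mathcal K}(K,M)$ for the cotriple cohomology of $K$ with coefficients in $M$.

For a finite pointed complex $A$ and $k\ge2$, the Bousfield–Kan spectral sequence [BK] gives a natural decreasing filtration $F^s$ of $[\Sigma^kA,G]=F^0$. The quotient $F^s/F^{s+1}$ is naturally a subquotient of $E_2^{s,s+k}(A)$, where
$$E_2^{s,t}(A)=\mathrm{Ext}^s_{\mathcal K}(H^*G,\Sigma^t\widetilde H^*A).$$
For $A=B_2$, the group is a finite $p$-group and $F^s=0$ for large $s$.

Let $Q_bK$ denote the derived functors of indecomposables. As graded vector spaces they depend only on the algebra structure of $K$.

**Theorem 3.1** ([Mi2]; see also [La]). Let $K$ be a connected unstable algebra of finite type.

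1. There is a spectral sequence $\mathrm{Ext}^a_{\mathcal V}(Q_bK,M)\Rightarrow\mathrm{Ext}_{\mathcal K}^{a+b}(K,M)$.
2. If $K$ is finite dimensional, then $\mathrm{Ext}^s_{\mathcal K}(K,\Sigma^t\widetilde H^*B)=0$ for all $s\ge0$ and $t\ge1$. $\square$

If $K$ is a Hopf algebra, Borel's theorem expresses it as a tensor product of algebras on one generator. Consequently $Q_bK=0$ for $b\ge2$. The module $Q_0K$ has one basis element for each generator $z$. The module $Q_1K$ has one, of degree $h|z|$, for each defining relation $z^h=0$ not forced by graded commutativity.

### 3.2 Bounds from the Lambda algebra

We list the generators of the Lambda algebra $\Lambda$ as $g_0,g_1,\dots$, and write $|g_n|$ for the stem of $g_n$. For $p=2$, $g_n=\lambda_n$ has stem $n$. For odd $p$, $g_{2i-1}=\lambda_i$ and $g_{2i}=\mu_i$ have stems $2i(p-1)-1$ and $2i(p-1)$. In all cases $n\le|g_n|<(p-1)(n+1)$.

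A monomial $g_{n_1}\cdots g_{n_a}$ is *admissible* if $n_{h+1}\le n_h+|g_{n_h}|$ for each $h$. These monomials form a basis. The subcomplex $\Lambda(n)$ is spanned by $1$ and the admissible monomials with $n_1<n$. We use the following standard facts [BC, HM], [Ra1, §3.3].

- The homology of $\Lambda$ is $\mathrm{Ext}_{\mathcal A}(\mathbb F_p,\mathbb F_p)$.
- There are isomorphisms of complexes $\Lambda(n+1)/\Lambda(n)\cong g_n\Lambda(n+|g_n|+1)$.
- $\mathrm{Ext}^a_{\mathcal V}(\Sigma^j\mathbb F_p,\Sigma^u\mathbb F_p)$ is the homology of $\Lambda(j')$ in length $a$ and stem $u-j-a$. Here $j'=j-1$ if $p=2$, and $j'$ is the largest odd integer at most $j$ if $p$ is odd. For $j'\ge1$, composition with the Bockstein class is right multiplication by $g_0$.

**Lemma 3.2.** Let $M',M\in\mathcal V$. If $M'$ is finite and lies in degrees at most $j$, and $M$ lies in degrees greater than $p^aj$, then $\mathrm{Ext}^a_{\mathcal V}(M',M)=0$.

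*Proof.* It suffices to treat $M'=\Sigma^j\mathbb F_p$. For an admissible monomial in $\Lambda(j')$, put $u_0=j$ and $u_h=u_{h-1}+|g_{n_h}|+1$. By induction $n_h<u_{h-1}$, so $u_h\le pu_{h-1}$. The $a$-th term of a minimal projective resolution of $M'$ is therefore generated in degrees at most $p^aj$. $\square$

Define
$$e_j(a,i)=\dim\mathrm{Ext}^a_{\mathcal V}(\Sigma^j\mathbb F_p,\Sigma^{j+a+i-2}\widetilde H^*B_2),$$
with value zero when $j+a+i-2<1$. The next proof uses the EHP reduction to the stable case that underlies [BS].

**Lemma 3.3.** We have $e_j(a,i)=0$ for $i<a$. For each $0<x<1$,
$$\eta_D(x):=\sup_{j\ge1}\sum_{a\ge D}\sum_i e_j(a,i)x^i\longrightarrow0\quad\text{as }D\to\infty.$$

*Proof.* If $j'=0$, all these groups vanish. For $n\ge1$, right multiplication by $g_0$ is injective on $\Lambda(n)$. Call its cokernel $\overline\Lambda(n)$, and define $\overline\Lambda$ likewise. The long exact sequence for the two cells of $B_2$ shows that $e_j(a,i)$ is the dimension of $H(\overline\Lambda(j'))$ in length $a$ and stem $i$. The admissible monomials not involving $g_0$ form a basis of $\overline\Lambda$, which gives the vanishing for $i<a$.

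Let $f(x)$ be the Poincaré series of $H(\overline\Lambda)$, graded by stem. The May spectral sequence bounds $\mathrm{Ext}_{\mathcal A}(\mathbb F_p,\mathbb F_p)$ by a free commutative algebra with $O(\log^2u)$ generators of internal degree at most $u$, all of positive degree. Its series in the internal degree therefore converges on $(0,1)$. Since $a+i\le2i$ in $\overline\Lambda$, it follows that $f(x)<\infty$.

Fix $m$. Let $f_n(x)$ be the series of $H(\overline\Lambda(n))$ truncated at stem $m$, and put $S_n=\sup_{h\ge n}f_h(x)$. This is finite, since $\overline\Lambda$ is finite in each stem. The complex $\overline\Lambda/\overline\Lambda(n)$ has a filtration with quotients $g_h\overline\Lambda(h+|g_h|+1)$ for $h\ge n$. Hence
$$S_n\le f(x)+S_{n+1}\sum_{h\ge n}x^{h-1}.$$
Choose $n_0$ for which the last sum is at most $1/2$. Since $S_{n_0+1}\le S_{n_0}$, we get $S_{n_0}\le2f(x)$. Downward induction then bounds $S_1$ independently of $m$.

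Thus $\eta_0(x)<\infty$ for every $x<1$. For $x<y<1$, the vanishing for $i<a$ gives $\eta_D(x)\le(x/y)^D\eta_0(y)$. $\square$

### 3.3 The cohomology of $\Omega Y$

**Lemma 3.4.** For every $n$, we have $\mathcal A\cdot H^{\le n}G\subset H^{\le dn}G$.

*Proof.* The Eilenberg–Moore filtration is an increasing, exhaustive filtration of $H^*G$ by $\mathcal A$-submodules [Rec]. Its $s$-th quotient is a subquotient of $(\Sigma^{-1}\widetilde H^*Y)^{\otimes s}$, so it lies in degrees between $s$ and $s(d-1)$. Its $n$-th stage therefore contains $H^{\le n}G$ and is contained in $H^{\le dn}G$. $\square$

Put $r_n=\dim\pi_n(G)\otimes\mathbb F_p$ and $q_n=\dim(Q_0H^*G)^n$. Write $r_{\le m}(x)=\sum_{n\le m}r_nx^n$, and similarly $q_{\le m}(x)$. The next estimate is a form of Serre's counting argument, as used in [Ir].

**Lemma 3.5.** For $0<x<1$ there is $c(x)$ such that $q_{\le m}(x)\le c(x)\,r_{\le m}(x)$ for all $m$.

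*Proof.* The $m$-th Postnikov section of $G$ is an $H$-space with the same cohomology as $G$ through degree $m$. Let $\Pi(x)$ be its Poincaré series. By Borel's theorem,
$$\ln\Pi(x)\ge\sum_{n\le m}q_n\ln(1+x^n)\ge\tfrac12q_{\le m}(x).$$

By the Serre spectral sequence, $\Pi(x)$ is at most a product of Poincaré series of spaces $K(C,n)$ with $C$ cyclic. There are $r_n$ factors for each $n\le m$. The algebra $H^*K(C,n)$ is generated by the Steenrod operations on at most two classes, of degrees $n$ and $n+1$. The logarithm of its series is thus at most $2x^nP_{\mathcal A}(x)/(1-x)$, where $P_{\mathcal A}(x)<\infty$ is the Poincaré series of $\mathcal A$. $\square$

## 4 Proof of Theorem 1.2

### 4.1 Maps from suspended lens spaces

We first prove a version of Theorem 3.1(2) for skeleta. What matters is that, for fixed $s$, the bound is linear in $N'+t$.

**Lemma 4.1.** If $t\ge1$ and $N\ge p^{s+2}d^2(N'+t)$, then the restriction $E_2^{s,t}(B_N)\to E_2^{s,t}(B_{N'})$ is zero.

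*Proof.* Put $n=N'+t$, and let $K\subset H^*G$ be the subalgebra generated by $\mathcal A\cdot H^{\le n}G$. By the Cartan formula, $K$ is an unstable Hopf subalgebra.

By Lemma 3.4, the generators $z$ in a Borel decomposition of $K$ have degree at most $dn$. A nonzero power $z^{p^i}$ lies in $\mathcal Az$, so it has degree at most $d^2n$ by the same lemma. Hence $K$ is finite dimensional, and $Q_0K$ and $Q_1K$ are finite and lie in degrees at most $pd^2n$.

Theorem 3.1(1) and Lemma 3.2 give $\mathrm{Ext}_{\mathcal K}^{s+1}(K,\Sigma^tH^{>N}B)=0$. Theorem 3.1(2) and the exact sequence
$$0\to H^{>N}B\to\widetilde H^*B\to\widetilde H^*B_N\to0$$
then give $\mathrm{Ext}^s_{\mathcal K}(K,\Sigma^t\widetilde H^*B_N)=0$. Now consider the commutative square
$$\begin{array}{ccc}
E_2^{s,t}(B_N)&\longrightarrow&E_2^{s,t}(B_{N'})\\
\downarrow&&\downarrow\\
\mathrm{Ext}^s_{\mathcal K}(K,\Sigma^t\widetilde H^*B_N)&\longrightarrow&\mathrm{Ext}^s_{\mathcal K}(K,\Sigma^t\widetilde H^*B_{N'}).
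\end{array}$$
The cotriple resolutions of $K$ and $H^*G$ agree through degree $n$, and $\Sigma^t\widetilde H^*B_{N'}$ vanishes above degree $n$. The right vertical map is therefore an isomorphism. Since the lower left group is zero, so is the top map. $\square$

**Corollary 4.2.** For each $D$ there is an integer $C$ such that, for all $k\ge2$, the image of $[\Sigma^kB_{Ck},G]\to[\Sigma^kB_2,G]$ lies in $F^D$.

*Proof.* Put $N_D=2$, and $N_s=p^{s+2}d^2(N_{s+1}+s+k)$ for $0\le s<D$. By Lemma 4.1, restriction carries $F^s[\Sigma^kB_{N_s},G]$ into $F^{s+1}[\Sigma^kB_{N_{s+1}},G]$. Moreover $N_0\le Ck$, with $C$ depending only on $p$, $d$ and $D$. $\square$

### 4.2 Counting obstructions

For $n\ge4$, let $\ell_n^D$ be the length of the finite $p$-group $F^D[\Sigma^{n-2}B_2,G]$.

**Lemma 4.3.** For each $D$ there is an integer $C$ such that $r_n\le\ell_n^D+T_{Cn}$ for all $n\ge4$.

*Proof.* Put $k=n-2$ and $N=C'k$, with $C'$ as in Corollary 4.2. For $2\le i\le N$ there is an exact sequence of abelian groups
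$$[\Sigma^k\mathbb CP^i,G]\to[\Sigma^k\mathbb CP^{i-1},G]\xrightarrow{\partial}\pi_{k+2i-1}(G).$$
Rationally, $G$ is a product of Eilenberg–Mac Lane spaces, so the first map is rationally surjective. The image of $\partial$ is therefore torsion.

Let $\Gamma\subset\pi_n(G)$ consist of the classes which extend over $\Sigma^k\mathbb CP^N$. Then $\pi_n(G)/\Gamma$ has a filtration whose quotients are subquotients of the torsion subgroups of $\pi_{k+2i}(Y)$, one for each $2\le i\le N$. Hence
$$\dim\pi_n(G)/(\Gamma+p\pi_n(G))\le T_{k+2N}.$$

The pinch map $B_2\to S^2$ induces an injection $\pi_n(G)/p\to[\Sigma^kB_2,G]$. This pinch map extends to a map $B_N\to\mathbb CP^N$, by cellular approximation of a generator of $H^2(B;\mathbb Z)$. By Corollary 4.2, the image of $\Gamma$ in $\pi_n(G)/p$ injects into $F^D$. So $r_n\le\ell^D_n+T_{k+2N}$. $\square$

**Lemma 4.4.** For $D\ge2$, $0<x<1$ and all $m$,
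$$\sum_{4\le n\le m}\ell_n^Dx^n\le2x^{-1}\eta_{D-1}(x)\,q_{\le m}(x).$$

*Proof.* We have $\ell_n^D\le\sum_{s\ge D}\dim E_2^{s,s+n-2}(B_2)$. Applying Theorem 3.1(1) and filtering $Q_bH^*G$ by degree gives
$$\ell_n^D\le\sum_{b=0,1}\ \sum_j\dim(Q_bH^*G)^j\sum_{a\ge D-1}e_j(a,n+b-j).$$
A nonzero term has $n+b-j\ge a\ge1$, so $j\le n$. Multiply by $x^n=x^{-b}x^jx^{n+b-j}$ and sum over $n\le m$. The result follows because
$$\sum_{j\le m}\dim(Q_1H^*G)^jx^j\le q_{\le m}(x),$$
as each relation in the Borel decomposition has larger degree than its generator. $\square$

*Proof of Theorem 1.2.* Put $x=e^{-\varepsilon}$. By Lemma 3.3, we may choose $D\ge2$ with $2x^{-1}\eta_{D-1}(x)c(x)\le1/2$. Lemmas 4.3, 4.4 and 3.5 give
$$r_{\le m}(x)\le r_1+r_2+r_3+\tfrac12r_{\le m}(x)+\frac{T_{Cm}}{1-x}.$$
Since $R_m\le x^{-m}r_{\le m}(x)$, the theorem follows after enlarging $C$. $\square$

*Proof of Corollary 1.3.* One direction follows from $T_m\le R_m$. Conversely, suppose $R_m\ge e^{2\varepsilon m}$ for all large $m$. Then $T_{Cm}\ge e^{\varepsilon m}/C-1$ for all large $m$. As $T_m$ is non-decreasing, $\liminf_m\ln(T_m)/m\ge\varepsilon/C$. $\square$

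## 5 Stable summands in the homotopy of a suspension

From now on, spaces and spectra are localized at $p$. Let $X$ be a connected finite complex of dimension $d$, and put $V=\widetilde H_*X$. By the Bott–Samelson theorem, $H_*(\Omega\Sigma X)$ is the tensor algebra $T(V)$. Write $T^{\ge N}$ for the span of the tensors of length at least $N$.

The symmetric group $\mathfrak S_N$ acts on $X^{\wedge N}$, and on $V^{\otimes N}$ with the usual signs. An idempotent $e\in\mathbb Z_{(p)}\mathfrak S_N$ determines a retract $eX^{\wedge N}$ of the suspension spectrum, with homology $eV^{\otimes N}$. Its suspension is realized by a retract of the space $\Sigma X^{\wedge N}$. Indeed, that space splits as the wedge of the telescopes of self-maps representing $e$ and $1-e$.

### 5.1 Lie elements

Let $\beta_N\in\mathbb Z\mathfrak S_N$ be the Dynkin element, which sends $v_1\otimes\dots\otimes v_N$ to the left-normed bracket $[v_1,\dots,v_N]$. It satisfies $\beta_N^2=N\beta_N$. For an ungraded $\mathbb F_p$-vector space $U$, put $\mathrm{Lie}_N(U)=\beta_NU^{\otimes N}$.

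**Lemma 5.1.** On reduced homology, the left-normed Samelson product $X^{\wedge N}\to\Omega\Sigma X$ of $N$ copies of the inclusion of $X$ induces $\beta_N$ modulo $T^{\ge N+1}$.

*Proof.* Suppose that maps $f$ and $g$ from connected spaces to $\Omega\Sigma X$ carry reduced homology into $T^{\ge a}$ and $T^{\ge b}$, with $a,b\geq 1$. Let $c$ be their Samelson product. The identity $fg\simeq c\,gf$ gives
$$c_*(y\otimes z)=[f_*y,g_*z]-\sum\pm c_*(y'\otimes z')\,g_*z''\,f_*y''.$$
The sum runs over the coproduct terms in which $y'$ and $z'$ have positive degree and at least one of $y''$, $z''$ does too. By induction on degree, $c_*$ takes values in $T^{\ge a+b}$ and the sum lies in $T^{\ge a+b+1}$. Now induct on $N$. $\square$

**Lemma 5.2.** Let $e\in\mathbb Z_{(p)}\mathfrak S_N$ be an idempotent such that $eX^{\wedge N}$ is $(c-1)$-connected. Suppose there is an injection $(eU^{\otimes N})^{\oplus\mu}\to\mathrm{Lie}_N(U)$, natural in $U$. Then $\pi_j(eX^{\wedge N})^{\oplus\mu}$ is a direct summand of $\pi_{j+1}(\Sigma X)$ for $j\le2c-2$.

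*Proof.* Take $U=\mathbb F_p^N$ and pass to multilinear parts. This gives an injection of right modules
$$(e\mathbb F_p\mathfrak S_N)^{\oplus\mu}\to\beta_N\mathbb F_p\mathfrak S_N\subset\mathbb F_p\mathfrak S_N.$$
It splits, because projective modules over a finite group algebra are injective. So there are $\xi_i,\xi_i'\in\mathbb Z\mathfrak S_N$ with $e\xi'_h\beta_N\xi_ie\equiv\delta_{hi}e\pmod p$.

Let $F$ be the wedge of $\mu$ copies of the space realizing $\Sigma eX^{\wedge N}$, and map $F$ to $\Sigma X^{\wedge N}$ using the $\xi_i$. The multiplicative extension of the Samelson product gives a composite
$$\Omega F\to\Omega\Sigma X^{\wedge N}\to\Omega\Sigma X.$$
The James splitting gives a stable map $\Omega\Sigma X\to X^{\wedge N}$ inducing the projection $T(V)\to V^{\otimes N}$. Following it by the maps $e\xi_h'$, we obtain
$$\Sigma^\infty\Omega F\to\Sigma^\infty\Omega\Sigma X\to\textstyle\bigvee_\mu eX^{\wedge N}.$$

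By Lemma 5.1, the map $T(V^{\otimes N})\to T(V)\to V^{\otimes N}$ is the homology suspension followed by $\beta_N$. So the last displayed composite induces the homology suspension $\widetilde H_j(\Omega F)\to\widetilde H_{j+1}(F)$, which is an isomorphism for $j<2c$. By the Whitehead and Freudenthal theorems,
$$\pi_j(\Omega F)\to\pi_j(\Omega\Sigma X)\to\pi_j(eX^{\wedge N})^{\oplus\mu}$$
is an isomorphism for $j\le2c-2$. $\square$

### 5.2 A retract of large multiplicity

The staircase idempotent below is of the kind used by J. Smith to construct finite complexes [Ra2, Appendix C].

**Proposition 5.3.** Suppose $\dim V\ge2$, and let $\varepsilon>0$. There are a stable retract $W$ of a smash power of $X$, with lowest nonzero homology in degree $w\ge1$, and an integer $\mu$ such that:

1. $(\ln\mu)/w\ge\ln\varphi-\varepsilon$;
2. for $l\ge1$ and $j\le2lw-2$, the sum of $\mu^{l-1}$ copies of $\pi_j(W^{\wedge l})$ is a direct summand of $\pi_{j+1}(\Sigma X)$.

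*Proof.* Choose odd primes $a<b$ different from $p$. We keep $a$ fixed and take $b$ large.

Let $P(x)$ be the Poincaré series of $V$. By the Witt formula, $\beta_bV^{\otimes b}$ has series $(P(x)^b-P(x^b))/b$. This holds in characteristic $p$ because $\beta_b/b$ is an idempotent over $\mathbb Z_{(p)}$. The same formula for $a$ shows that $\beta_aV^{\otimes a}\ne0$. Evaluating at $x=1/\varphi$ shows that, for large $b$, there is a degree $m\in[b,bd]$ in which $\beta_bV^{\otimes b}$ has dimension
$$D\ge\frac{\varphi^m}{2b^2d}.$$

Consider the partition $\lambda=((p-1)D,(p-1)(D-1),\dots,p-1)$ of $k=(p-1)D(D+1)/2$. Its first-column hook lengths are $pD-1,\dots,2p-1,p-1$, so it is a $p$-core. All its hook lengths are thus prime to $p$ and less than $pD$. If $m$ is odd, replace $\lambda$ by its conjugate.

The Young symmetrizer, divided by the product of the hook lengths, is an idempotent $e_\lambda\in\mathbb Z_{(p)}\mathfrak S_k$. The corresponding character has defect zero. Its degree $f$ is therefore also the multiplicity of $e_\lambda\mathbb F_p\mathfrak S_k$ as a summand of $\mathbb F_p\mathfrak S_k$. The hook length formula and $k!\ge(k/3)^k$ give
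$$f\ge\frac{k!}{(pD)^k}\ge\Big(\frac D{12}\Big)^k.$$

Put $n=a+bk$, let $\mathfrak S_k$ permute $k$ blocks of length $b$, and set
$$e=(\beta_a/a)\otimes e_\lambda(\beta_b/b)^{\otimes k},\qquad W=eX^{\wedge n},\qquad\mu=f-1.$$
By the choice of $\lambda$, the idempotent $e_\lambda$ is nonzero on the $k$-th tensor power of a $D$-dimensional space in degree $m$. This can be checked rationally, by Schur–Weyl duality. Hence $W$ is nontrivial and $w\le ad+km$. As $b\to\infty$, we have $m\to\infty$ and $\ln D\ge m\ln\varphi-O(\ln m)$. This proves (1) for large $b$.

For (2), put $A=\mathrm{Lie}_a(U)$ and $A'=\mathrm{Lie}_b(U)$. The graded Lie subalgebra they generate is free, by the Shirshov–Witt theorem [Reu]. Since $a<b$ and $a\nmid b$, the space $A\oplus A'$ maps isomorphically to its abelianization, and so generates it freely. The left-normed bracket
$$A\otimes(A')^{\otimes k}\to\mathrm{Lie}_n(U)$$
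is therefore injective: in $T(A\oplus A')$, its component beginning with $A$ is the identity.

Thus $\mathrm{Lie}_n(U)$ naturally contains a direct sum $U_0\oplus\dots\oplus U_\mu$ of copies of $eU^{\otimes n}$. These all lie in $U^{\otimes n}$, so they generate a tensor subalgebra of $T(U)$. By the same argument, the left-normed bracket
$$U_0\otimes(U_1\oplus\dots\oplus U_\mu)^{\otimes(l-1)}\to\mathrm{Lie}_{nl}(U)$$
is injective. Apply Lemma 5.2 to $e^{\otimes l}$. $\square$

### 5.3 Proof of Theorem 1.4

**Lemma 5.4.** Let $W$ be a finite spectrum with lowest nonzero homology in degree $w$. There is $C$ such that, for every $l\ge1$, some $\pi_j(W^{\wedge l})$ with $j\le lw+C$ has nonzero torsion.

*Proof.* Choose $t$ such that $H^*W$ vanishes in degrees at least $w+p^t-1$. Let $\zeta$ be the Milnor basis element $P^0_t$ if $p$ is odd, and $P^1_t$ if $p=2$. In the first case $\zeta$ is primitive, and in the second its reduced coproduct is $P_t^0\otimes P_t^0$. These operations vanish on $H^*W$ for degree reasons, so $\zeta$ vanishes on $H^*(W^{\wedge l})$. On the generator $x\in H^2\mathbb CP^\infty$, however, $\zeta x=x^{p^t}$.

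Take a map $S^{lw}\to W^{\wedge l}$ which is nonzero in homology. By the preceding paragraph, it cannot extend over $\Sigma^{lw-2}\mathbb CP^{p^t}$. The stable attaching maps of this complex have finite order, so some obstruction is a nonzero torsion class. We may take $C=2p^t$. $\square$

*Proof of Theorem 1.4.* Burklund and Senger [BS] prove that, for simply connected $Y$ of finite type,
$$\dim\pi_n(Y)\otimes\mathbb F_p\le e^{O(\log^3n)}\sum_{i<n}\dim H_i(\Omega Y).$$
If $\dim V\le1$, this shows that $\Sigma X$ is not $p$-hyperbolic. If $\dim V\ge2$, the series $1/(1-P(x))$ of $T(V)$ has radius of convergence $1/\varphi$, so $\limsup_m\ln(T_m)/m\le\ln\varphi$.

For the lower bound, take $W$ and $\mu$ from Proposition 5.3 and $C$ from Lemma 5.4. For large $l$ we have $lw+C\le2lw-2$, and hence $T_{lw+C+1}\ge\mu^{l-1}$. Therefore
$$\liminf_m\frac{\ln T_m}m\ge\frac{\ln\mu}w\ge\ln\varphi-\varepsilon$$
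for every $\varepsilon>0$. $\square$

## 6 Summands of prescribed order

Throughout this section, $p$ is odd and $W$ is a nontrivial finite spectrum with torsion-free $\mathbb Z_{(p)}$-homology. We refine Lemma 5.4 so as to produce a summand of any given order.

### 6.1 Integral polynomials in an Adams operation

Let $L$ be the Adams summand of $p$-complete $K$-theory, so that $L_*=\mathbb Z_p[v_1^{\pm1}]$ with $|v_1|=q=2p-2$. Let $\psi$ be the stable Adams operation $\psi^{1+p}$. It multiplies $v_1$ by $\kappa=(1+p)^{p-1}$.

We call the free $\mathbb Z_p$-modules $L_n(W^{\wedge l})$, for $n\in\mathbb Z$ and $l\ge0$, *lattices*. The Chern character and the Künneth theorem give three facts.

- On each lattice, $\psi$ is rationally diagonalizable, and its eigenvalues are integer powers of $\kappa$.
- The tensor product of two lattices is a $\psi$-equivariant summand of a lattice.
- Every lattice is a sum of tensor products of finitely many *basic* lattices, namely $\mathbb Z_pv_1^{\pm1}$ and the $L_n(W)$ with $0\le n<q$.

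So there is a least $k\ge0$ such that $\psi^{p^k}\equiv1\pmod p$ on all lattices. Put
$$\theta=p^{-1}\log\psi^{p^k},\qquad\nu=1+\psi+\dots+\psi^{p^k-1}.$$
The operator $\theta$ preserves every lattice, and acts on tensor products as $\theta\otimes1+1\otimes\theta$. Since $p$ is odd,
$$(\psi-1)\nu=\exp(p\theta)-1=p\theta u,\qquad u\equiv1\pmod p,\tag{6.1}$$
where $u$ is a convergent power series in $\theta$.

The operator $\theta$ is nonzero mod $p$ on some lattice. If $k=0$, this holds on $\mathbb Z_pv_1$. If $k\ge1$ and $\theta\equiv0$ on all lattices, comparing eigenvalues gives $\psi^{p^{k-1}}=\exp(\theta)\equiv1$, contrary to the choice of $k$.

Let $\mathcal D\subset\mathbb Q_p[\theta]$ be the ring of polynomials which preserve every lattice. On the lattices $\mathbb Z_pv_1^i$, the operator $\theta$ takes infinitely many values, including $0$. Hence the elements of $\mathcal D$ of bounded degree form a finitely generated module, and $f(0)\in\mathbb Z_p$ for all $f\in\mathcal D$.

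Choose a basis $e_0,e_1,\dots$ of $\mathcal D$ in which $e_n$ has leading term $p^{-c_n}\theta^n$. Since $\theta/p\notin\mathcal D$, we have $c_0=c_1=0$. Write $v_p$ for the $p$-adic valuation.

**Lemma 6.1.**

1. $c_m+c_n\le c_{m+n}\le c_m+c_n+v_p\binom{m+n}m$.
2. There are $a<b$ such that $f^{p^a}-f^{p^b}\in p\mathcal D$ for all $f\in\mathcal D$.
3. If $f\in\mathcal D\setminus p\mathcal D$, then $\nu f$ is nonzero mod $p$ on some lattice.

*Proof.* By definition, $\overline{\mathcal D}=\mathcal D/p$ acts faithfully on the family of lattices mod $p$. So $\overline{\mathcal D}\otimes\overline{\mathcal D}$ acts faithfully on the family of their pairwise tensor products. For $f\in\mathcal D$, the polynomial $\Delta f=f(\theta\otimes1+1\otimes\theta)$ preserves tensor products of lattices. Clearing denominators and using faithfulness shows that $\Delta f\in\mathcal D\otimes\mathcal D$.

(1) The first inequality holds because $\mathcal D$ is a ring. For the second, the coefficient of $e_m\otimes e_n$ in $\Delta e_{m+n}$ is $\binom{m+n}mp^{c_m+c_n-c_{m+n}}$, and it lies in $\mathbb Z_p$.

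(2) The algebra $\overline{\mathcal D}$ acts on the basic lattices mod $p$ through a finite commutative $\mathbb F_p$-algebra $\mathcal B$. For some $a<b$, the $a$-th and $b$-th iterates of Frobenius agree on $\mathcal B$, and hence on every $\mathcal B^{\otimes l}$. On an $l$-fold tensor product of basic lattices, $f$ acts mod $p$ through $\mathcal B^{\otimes l}$, by the iterated coproduct. So $f^{p^a}\equiv f^{p^b}$ on every lattice.

(3) The operators on the lattices mod $p$ generated by $\psi$ and $\overline{\mathcal D}$ form a bialgebra in which $\psi$ is grouplike. Its coproduct is well defined by faithfulness on tensor products. Polynomial degree is a coalgebra filtration of $\overline{\mathcal D}$ beginning with $\mathbb F_p$. Thus the subcoalgebra $\psi^h\overline{\mathcal D}$ has $\mathbb F_p\psi^h$ as its only simple subcoalgebra. These are distinct for $0\le h<p^k$, so the sum of the $\psi^h\overline{\mathcal D}$ is direct [Sw, §8.0]. In particular $\sum_h\psi^hf\ne0$. $\square$

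**Lemma 6.2.** For every $r\ge1$ there are $y,z\in\mathcal D$ with $\theta y=p^{r-1}z$ and $yz\notin p\mathcal D$.

*Proof.* Choose $z_i\in\mathcal D$ with the same leading term as $e_{p^i}$ and with $z_i(0)=0$. In particular $z_0=\theta$.

Lemma 6.1(1) and Kummer's theorem give $c_n=\sum_in_ic_{p^i}$ when $n=\sum_in_ip^i$ in base $p$. So the monomials $\prod z_i^{n_i}$ with $0\le n_i<p$ form a basis of $\mathcal D$. Since $v_p\binom{p^i}{p^{i-1}}=1$, we also have
$$\delta_i:=c_{p^i}-pc_{p^{i-1}}\in\{0,1\}.$$
Put $J_0=0$ and $J_i=\delta_1+\dots+\delta_i$, so that $J_i=c_{p^i}-c_{p^i-1}$.

Infinitely many $\delta_i$ equal $1$. Otherwise, for large $i$, the polynomial $z_i^{p^b}-z_i^{p^a}$ would have the same leading term as $e_{p^{i+b}}$, contradicting Lemma 6.1(2). Hence $J_i$ takes every non-negative integer value.

We claim that $p^{J_i}z_i\in\theta\mathcal D$. This is clear for $i=0$. For $i\ge1$, the polynomial $z_{i-1}^p-p^{\delta_i}z_i$ has degree less than $p^i$ and vanishes at $0$. Thus $p^{\delta_i}z_i$ lies in the ideal generated by $z_0,\dots,z_{i-1}$. By induction, $p^{J_{i-1}}$ multiplies this ideal into $\theta\mathcal D$, which proves the claim.

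Choose $i$ with $J_i=r-1$, and set $z=z_i$ and $y=p^{r-1}z/\theta$. The product $yz$ has degree $2p^i-1$ and leading coefficient
$$p^{-c_{p^i-1}-c_{p^i}}=p^{-c_{2p^i-1}}.$$
It therefore does not lie in $p\mathcal D$. $\square$

### 6.2 Proof of Theorem 1.5

We use two facts about a finite spectrum $Z$ [Bou, Mi1]. First, its $K(1)$-localization $Z_{K(1)}$ is the fibre of $\psi-1$ on $L\wedge Z$. Second, by the height one telescope theorem, the $K(1)$-localization of $Z/p^r$ is the telescope of a self-map inducing multiplication by a power of $v_1$.

If $Z$ has torsion-free homology, the first fact gives an exact sequence
$$0\to\operatorname{coker}(\psi-1\mid L_nZ)\to\pi_{n-1}(Z_{K(1)})\to\ker(\psi-1\mid L_{n-1}Z)\to0.\tag{6.2}$$
It splits, because the last term is a free $\mathbb Z_p$-module.

Suppose that the $L$-Hurewicz image of $\alpha\in\pi_n(Z/p^r)$ is the reduction of $h\in L_nZ$. Comparing the boundary maps for $p^r$ and $\psi-1$ shows that the Bockstein of $\alpha$ maps to the class of $\pm(\psi-1)h/p^r$ in the first term of (6.2).

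**Proposition 6.3.** Let $w$ be the degree of the lowest nonzero homology of $W$. For each $r\ge1$ there is an integer $j$ such that $\pi_{lw+j}(W^{\wedge l})$ has a $\mathbb Z/p^r$-summand for all large $l$.

*Proof.* Desuspend so that $w=0$, and take $y$ and $z$ from Lemma 6.2. By (6.1),
$$(\psi-1)\nu y=p^ruz\tag{6.3}$$
on every lattice. By Lemma 6.1(3), there are $Z=W^{\wedge l_0}$, an element $h\in L_nZ$ and a linear map $\phi:L_nZ\to\mathbb Z_p$ such that $\phi(\nu yzh)$ is a unit.

By (6.3), $\nu yh$ is fixed by $\psi$ mod $p^r$, so it comes from $\pi_n((Z/p^r)_{K(1)})$. By the telescope theorem, for some multiple $s$ of $p^r$ there is $\alpha\in\pi_{n+qs}(Z/p^r)$ with Hurewicz image $v_1^s\nu yh$. Put $j=n+qs-1$, and let $\gamma\in\pi_j(Z)$ be the Bockstein of $\alpha$. Then $p^r\gamma=0$. Since $\kappa^s\equiv1\pmod{p^{r+1}}$, the class of $\gamma$ in (6.2) is represented by an element congruent mod $p$ to $\pm v_1^szh$.

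Choose a map $S^0\to W$ generating a summand of $H_0(W;\mathbb Z_{(p)})$. For $l\ge l_0$, it induces a map $Z\to W^{\wedge l}$. The resulting map $L_nZ\to L_n(W^{\wedge l})$ commutes with $\psi$ and is a split injection of $\mathbb Z_p$-modules. Extend $\phi$ along it, and define
$$\chi:L_{n+qs}(W^{\wedge l})\to\mathbb Z/p^r,\qquad\chi(v_1^sh')=\phi(\nu yh').$$
By (6.3), $\chi$ vanishes on the image of $\psi-1$. A splitting of (6.2) therefore gives a homomorphism $\pi_j(W^{\wedge l})\to\mathbb Z/p^r$.

On the image of $\gamma$, this homomorphism is congruent mod $p$ to $\pm\phi(\nu yzh)$, which is a unit. Since $p^r\gamma=0$, the image of $\gamma$ generates a $\mathbb Z/p^r$-summand. $\square$

*Proof of Theorem 1.5.* Given $\varepsilon>0$, take $W$ and $\mu$ from Proposition 5.3. As a retract of a smash power of $X$, the spectrum $W$ has torsion-free homology. Take $j$ from Proposition 6.3. For large $l$ we have $lw+j\le2lw-2$, so $t^{(r)}_{lw+j+1}\ge\mu^{l-1}$. Hence
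$$\liminf_m\frac{\ln t^{(r)}_m}m\ge\ln\varphi-\varepsilon.$$
The matching upper bound follows from $t_m^{(r)}\le T_m$ and Theorem 1.4. $\square$

## References

[BCHST] S. Basu, S. Chenery, R. Huang, L. Stanton and S. Theriault, *Local inertness of Poincaré duality complexes*, arXiv:2608.17563.

[BW] P. Beben and J. Wu, *Modular representations and the homotopy of low rank $p$-local $CW$-complexes*, arXiv:1002.3752.

[Bou] A. K. Bousfield, *The localization of spectra with respect to homology*, Topology 18 (1979).

[BC] A. K. Bousfield and E. B. Curtis, *A spectral sequence for the homotopy of nice spaces*, Trans. Amer. Math. Soc. 151 (1970).

[BK] A. K. Bousfield and D. M. Kan, *The homotopy spectral sequence of a space with coefficients in a ring*, Topology 11 (1972); *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304.

[Boy1] G. Boyde, *$p$-hyperbolicity of homotopy groups via $K$-theory*, arXiv:2101.04591.

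[Boy2] G. Boyde, *$\mathbb Z/p^r$-hyperbolicity via homology*, arXiv:2106.03516.

[BH] G. Boyde and R. Huang, *Some asymptotic formulae for torsion in homotopy groups*, arXiv:2301.02497.

[BS] R. Burklund, *How big are the stable homotopy groups of spheres?*, with an appendix joint with A. Senger, arXiv:2203.00670.

[FHT] Y. Félix, S. Halperin and J.-C. Thomas, *Rational homotopy theory*, Springer, 2001.

[HM] J. R. Harper and H. R. Miller, *On the double suspension homomorphism at odd primes*, Trans. Amer. Math. Soc. 273 (1982).

[Hu] R. Huang, *Local hyperbolicity, inert maps and Moore's conjecture*, arXiv:2504.09787.

[HT] R. Huang and S. Theriault, *Exponential growth in the rational homology of free loop spaces and in torsion homotopy groups*, arXiv:2105.04426.

[HW] R. Huang and J. Wu, *Exponential growth of homotopy groups of suspended finite complexes*, arXiv:1706.02918.

[Ir] K. Iriye, *On the ranks of homotopy groups of a space*, Publ. Res. Inst. Math. Sci. 23 (1987).

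[La] J. Lannes, *Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe abélien élémentaire*, Publ. Math. IHÉS 75 (1992).

[MN] C. A. McGibbon and J. A. Neisendorfer, *On the homotopy groups of a finite dimensional space*, Comment. Math. Helv. 59 (1984).

[Mi1] H. R. Miller, *On relations between Adams spectral sequences, with an application to the stable homotopy of a Moore space*, J. Pure Appl. Algebra 20 (1981).

[Mi2] H. R. Miller, *The Sullivan conjecture on maps from classifying spaces*, Ann. of Math. 120 (1984); correction, 121 (1985).

[Ra1] D. C. Ravenel, *Complex cobordism and stable homotopy groups of spheres*, 2nd ed., AMS, 2004.

[Ra2] D. C. Ravenel, *Nilpotence and periodicity in stable homotopy theory*, Princeton, 1992.

[Rec] D. L. Rector, *Steenrod operations in the Eilenberg–Moore spectral sequence*, Comment. Math. Helv. 45 (1970).

[Reu] C. Reutenauer, *Free Lie algebras*, Oxford, 1993.

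[Se] P. Selick, *On conjectures of Moore and Serre in the case of torsion-free suspensions*, Math. Proc. Cambridge Philos. Soc. 94 (1983).

[SW] P. Selick and J. Wu, *On natural coalgebra decompositions of tensor algebras and loop suspensions*, Mem. Amer. Math. Soc. 148 (2000).

[Sw] M. E. Sweedler, *Hopf algebras*, Benjamin, 1969.
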